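\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\x{\mathbf{x}}
\def\h{\mathbf{h}}

\title[Strong conciseness via twisted differences]{Strong conciseness in profinite metabelian groups via twisted differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strong conciseness of a word $w$ in a profinite group $G$ is the assertion that either the verbal subgroup $w(G)$ is finite or $w$ has at least $2^{\aleph_0}$ values in $G$. Zozaya recently proved it for all words and all profinite metabelian groups.

We give a short proof of his theorem. It rests on one observation: a continuous map between profinite groups with fewer than $2^{\aleph_0}$ values has finite image as soon as, in every direction, one of its twisted differences does. This applies directly to an arbitrary word, with no preliminary reduction of the word or of the group.
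\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_k)$ be a \emph{group word}, that is, an element of the free group of rank $k$. Evaluation in a group $G$ gives the \emph{word map} $w\colon G^k\to G$. Its image is denoted by $w\{G\}$, and the subgroup generated by this image is the \emph{verbal subgroup} $w(G)$. When $G$ is profinite, $w(G)$ stands for the closure of that subgroup.

One calls $w$ \emph{concise} in a class of groups if, for the groups $G$ of that class, finiteness of $w\{G\}$ implies finiteness of $w(G)$. Ivanov \cite{Ivanov} constructed a word that is not concise in the class of all groups. By contrast, all words are concise in linear groups \cite{Merz} and in abelian-by-nilpotent groups \cite{TS}.

For profinite groups, Detomi, Klopsch and Shumyatsky \cite{DKS} call $w$ \emph{strongly concise} if the weaker hypothesis $|w\{G\}|<2^{\aleph_0}$ is enough to make $w(G)$ finite. They conjectured that all words have this property, and proved this for nilpotent profinite groups. Later work covers the virtually nilpotent case \cite{Detomi} and the linear case \cite{HZ}. The purpose of this note is to give a simple proof of the metabelian case.

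\begin{theorem}[Zozaya {\cite[Theorem~1.1]{Z}}]\label{thm: main}
Let $G$ be a profinite metabelian group and let $w$ be any word. If $|w\{G\}|<2^{\aleph_0}$, then $w(G)$ is finite.
\end{theorem}

The proof in \cite{Z} has several stages. Split metabelian groups are treated first, by a compactness and Baire category argument in a space of homomorphisms. The split case is then used to reduce to central verbal subgroups, and a further reduction leads to commutator words. Finally, a decomposition of words in the free metabelian group shows that central-valued commutator word maps are polynomial in the sense of Passi \cite{Passi}, and the required dichotomy is proved for polynomial maps. One cannot apply this last dichotomy at the outset, because word maps on metabelian groups need not be polynomial \cite[Example~4.3]{Z}.

We avoid all these stages by proving the dichotomy for \emph{twisted} differences, which compare $f(xh)$ with a conjugate of $f(x)$. The twist costs nothing, since a conjugate of a constant map is constant. With this freedom, a word map on a metabelian group can be removed term by term.

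The ingredients have close precedents. Twisted differences, and the fact that two of them annihilate a term such as those of Section~\ref{sec: basic}, appear in the proof of \cite[Proposition~4.6]{Z}. There they are applied to central-valued maps, on which they agree with ordinary differences. They are analogues of the modified difference operators in the theory of exponential polynomials; see \cite{AS}. The covering argument in Lemma~\ref{lem: criterion} is modelled on \cite[Propositions~2.5 and~4.1]{Z}. What is new here is the twisted form of that lemma and its direct application to the word map. We quote only two results, both also used in \cite{Z}: an elementary fact about profinite spaces (Proposition~\ref{prop: DKS}), and Turner-Smith's theorem on ordinary conciseness (Theorem~\ref{thm: TS}), which is needed only once $w\{G\}$ is known to be finite.

\subsection{Reader's guide}
Section~\ref{sec: twisted} contains the finiteness criterion. Section~\ref{sec: basic} applies it to certain sums of maps into the derived subgroup. In Section~\ref{sec: final} we check that the differences of a word map are such sums, up to a constant factor, and the theorem follows. Throughout, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

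\section{Twisted differences}\label{sec: twisted}

Let $X$ and $G$ be profinite groups. We call a map $f\colon X\to G$ \emph{small} if it is continuous and $|f(X)|<2^{\aleph_0}$. For $h\in X$ and $b\in G$, the \emph{twisted difference} $\nabla_{h,b}f\colon X\to G$ is defined by
\begin{equation}\label{eq: nabla}
f(xh)=f(x)^b\cdot\nabla_{h,b}f(x).
\end{equation}
If $f$ is small, then so is $\nabla_{h,b}f$, because it is continuous and takes at most $|f(X)|^2$ values.

\begin{proposition}[{\cite[Proposition~2.1]{DKS}}]\label{prop: DKS}
A continuous map between non-empty profinite spaces that takes fewer than $2^{\aleph_0}$ values is constant on some non-empty open set.
\end{proposition}

\begin{lemma}\label{lem: criterion}
Let $f\colon X\to G$ be small. Suppose that for every $h\in X$ there exists $b\in G$ such that $\nabla_{h,b}f$ has finite image. Then $f$ has finite image.
\end{lemma}

\begin{proof}
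By Proposition~\ref{prop: DKS}, $f$ takes a constant value $c$ on a non-empty open set $U\subseteq X$. Given $h\in X$, choose $b$ as in the hypothesis. By \eqref{eq: nabla}, the set
\[
f(Uh)=c^b\cdot\nabla_{h,b}f(U)
\]
is finite. Since $X$ is compact, it is covered by finitely many of the translates $Uh$.
\end{proof}

\begin{remark}
With $b=1$ throughout, Lemma~\ref{lem: criterion} and induction on the degree recover the dichotomy for polynomial maps in \cite[Proposition~4.1]{Z}.
\end{remark}

\section{Sums of basic maps}\label{sec: basic}

From now on, $G$ is a profinite metabelian group and $X=G^k$, with elements $\x=(x_1,\dots,x_k)$ and $\h=(h_1,\dots,h_k)$. We write the abelian group $A=G'$ additively. The conjugation action of $G$ on $A$ factors through the abelian group $G/A$. Hence
\begin{equation}\label{eq: commute}
a^{gh}=a^{hg}\qquad\text{and}\qquad a^{v(\x\h)}=a^{v(\h)v(\x)}
\end{equation}
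for all $a\in A$, all $g,h\in G$ and every word $v$ in $k$ variables. On $A$-valued maps, the operator $\nabla_{\h,b}$ is additive and is given by $\nabla_{\h,b}f(\x)=f(\x\h)-f(\x)^b$.

Recall that $\delta\colon G\to A$ is a \emph{derivation} if $\delta(gh)=\delta(g)^h+\delta(h)$ for all $g,h\in G$. Derivations form an additive group. By \eqref{eq: commute}, if $\delta$ is a derivation and $b\in G$, then $\delta^b\colon g\mapsto\delta(g)^b$ is a derivation too.

We say that $t\colon X\to A$ is \emph{basic} if
\begin{equation}\label{eq: basic}
t(\x)=\bigl(\delta(x_i)+a\bigr)^{v(\x)}
\end{equation}
for some derivation $\delta$, index $i$, element $a\in A$ and word $v$. For such a map, \eqref{eq: commute} gives
\[
t(\x\h)=\bigl(\delta(x_i)^{h_i}+\delta(h_i)+a\bigr)^{v(\h)v(\x)}.
\]
Therefore $\nabla_{\h,b}t$ is again basic, with the same $i$ and $v$, and with $\delta$ and $a$ replaced by
\begin{equation}\label{eq: update}
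\tilde\delta=\delta^{h_iv(\h)}-\delta^b
\qquad\text{and}\qquad
\tilde a=\bigl(\delta(h_i)+a\bigr)^{v(\h)}-a^b.
\end{equation}

\begin{proposition}\label{prop: sums}
If a finite sum of basic maps is small, then it has finite image.
\end{proposition}

\begin{proof}
Let $f=t_1+\dots+t_n$ be small, with each $t_j$ basic. We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$ and write $t_n$ as in \eqref{eq: basic}. Every twisted difference
\[
\nabla_{\h,b}f=\nabla_{\h,b}t_1+\dots+\nabla_{\h,b}t_n
\]
is again small and a sum of $n$ basic maps.

Suppose first that $\delta=0$. Given $\h\in X$, take $b=v(\h)$. Then $\nabla_{\h,b}t_n=0$ by \eqref{eq: update}, so $\nabla_{\h,b}f$ has finite image by induction. By Lemma~\ref{lem: criterion}, $f$ has finite image.

Now let $\delta$ be arbitrary. Given $\h\in X$, take $b=h_iv(\h)$. Then $\tilde\delta=0$ by \eqref{eq: update}, so $\nabla_{\h,b}f$ has finite image by the case just treated. Again Lemma~\ref{lem: criterion} shows that $f$ has finite image.
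\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: final}

The link with words is a standard commutator collection.

\begin{lemma}\label{lem: collection}
For every word $w$ and every fixed $\h\in X$, the map
\[
D_\h(\x)=w(\x)^{-1}\,w(\x\h)\,w(\h)^{-1}
\]
is a finite sum of basic maps.
\end{lemma}

\begin{proof}
Write $w=y_1\cdots y_\ell$, where each letter $y_j$ is some $x_i$ or $x_i^{-1}$. Replacing $\x$ by $\x\h$ turns $x_i$ into $x_ih_i$ and $x_i^{-1}$ into $h_i^{-1}x_i^{-1}$. Move all the factors $h_i^{\pm1}$ to the right end, keeping their order, by means of $cy=y^{c^{-1}}c$. This gives
\[
w(\x\h)=y_1^{c_1}\cdots y_\ell^{c_\ell}\,w(\h),
\]
where $c_1,\dots,c_\ell\in G$ do not depend on $\x$. Now write $y_j^{c_j}=y_j[y_j,c_j]$ and move the commutators to the right of all the letters. We obtain
\[
D_\h(\x)=\sum_{j=1}^{\ell}[y_j,c_j]^{y_{j+1}\cdots y_\ell}.
\]
For $c\in G$, the map $g\mapsto[g,c]$ is a derivation, since $[gh,c]=[g,c]^h+[h,c]$. Thus the summands with $y_j=x_i$ are basic. So are those with $y_j=x_i^{-1}$, because $[x_i^{-1},c]=-[x_i,c]^{x_i^{-1}}$.
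\end{proof}

To pass from the set of values to the verbal subgroup, we use the metabelian case of Turner-Smith's theorem.

\begin{theorem}[\cite{TS}]\label{thm: TS}
If a word takes finitely many values in an abstract metabelian group, then these values generate a finite subgroup.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By hypothesis, the word map $w\colon X\to G$ is small. For each $\h\in X$, the map $\nabla_{\h,1}w$ is therefore small, and hence so is $D_\h=(\nabla_{\h,1}w)\cdot w(\h)^{-1}$. By Lemma~\ref{lem: collection} and Proposition~\ref{prop: sums}, $D_\h$ has finite image, and thus $\nabla_{\h,1}w$ has finite image. Lemma~\ref{lem: criterion} now shows that $w\{G\}$ is finite.

By Theorem~\ref{thm: TS}, the abstract subgroup generated by $w\{G\}$ is finite. In particular it is closed, so it equals $w(G)$.
\end{proof}

\end{document}
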